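# MINIMAX ESTIMATION OF A POINT-SPREAD FUNCTION FROM A TEST PATTERN

Claude

*Autonomous unpublished manuscript*

A blur function can be estimated from the noisy image of a known test pattern, but the zeros of the pattern's Fourier transform make the attainable accuracy hard to determine. We find the minimax mean-squared error, up to constant factors, for every test pattern composed of finitely many rectangular prisms. The result is nonasymptotic, and needs no relation among the noise level, the blur radius and the size of the pattern. For a single prism it gives explicit rates, logarithmic factors included. For smooth blur functions of moderate radius these are polynomially faster than the rate of Hall and Qiu. We also treat nonnegative blur functions. When these are sufficiently smooth, the risk stops growing with the radius once it reaches the cube root of the normalized noise variance.

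**1. Introduction.** An imaging device is often calibrated by photographing a pattern whose geometry is known. The data have the form

$$Y(j)=(\phi*\psi)(j)+N(j),\qquad j\in\mathbb Z^d,\tag{1.1}$$

where $\psi$ is the test signal, $\phi$ is the unknown point-spread function, or blur function, and $N$ is noise with variance $\sigma^2$.

Hall and Qiu [10] studied the case where $\psi$ is a prism about $n$ pixels wide, $\phi$ has radius $\lambda$, and the Fourier transform of $\phi$ decays with exponent $p$. For $p>2d$ they bounded the normalized error of a ridge estimator by a multiple of $\eta^{1/2}(\log n)^{d-1}$, where $\eta\asymp\sigma^2\lambda^d/n^{2d}$ (see Remark 3.1 for units). Their lower bound matches this, apart from the logarithm, under one particular relation between $\lambda$ and $\sigma$.

Most related work concerns univariate density deconvolution. Hall and Meister [9] showed that Fourier zeros can slow convergence. Delaigle and Meister [3] and Belomestny and Goldenshluger [2] showed that the usual rates return under fixed support or moment conditions. Goldenshluger and Kim [8] obtained pointwise rates under polynomial tail conditions. Johnstone and Raimondo [12] treated periodic boxcar blur, where the operator is diagonal. To our knowledge, the joint dependence of the minimax risk in (1.1) on noise and radius has not been determined, even for $d=1$.

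We determine it in every dimension. The method samples the Fourier transform of the data on a grid whose points are moved slightly, away from the zeros. A second, nonlinear method exploits nonnegativity of $\phi$.

The first estimator is defined in Section 2. Results are stated in Section 3 and proved in Section 4.

## 2. Models and estimators.

2.1. *Model for blur function.* Write $u^{\rm Ft}(t)=\sum_ju(j)e^{it^{\rm T}j}$. Frequencies, and their sums and differences, are reduced modulo $2\pi$ to $\mathcal A=[-\pi,\pi]^d$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_q$ is the $\ell_q$ norm of a sequence.

Let $\lambda\ge2\sqrt d$ and $\mathcal R=\{j\in\mathbb Z^d:\|j\|\le\lambda\}$. Let $\alpha$ be a positive, even, measurable function such that, for some $B,p>0$,

$$\alpha(s)\le B(1+\lambda\|s-t\|)^p\alpha(t)\qquad\text{for all }s,t.\tag{2.1}$$

The class $\mathcal F(\lambda,\alpha)$ consists of the real functions $\phi$ supported on $\mathcal R$ with $\sum_j\phi(j)=1$ and $|\phi^{\rm Ft}|\le\alpha$.

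2.2. *Model for test signal.* Let $\nabla=\nabla_1\cdots\nabla_d$, where $\nabla_\ell$ is the backward difference along axis $\ell$. Thus $(\nabla u)^{\rm Ft}=Du^{\rm Ft}$, with $D(t)=\prod_\ell(1-e^{it_\ell})$. Call a pixel a *corner* if $\nabla\psi$ is nonzero there. We assume only that $\psi$ has $k$ corners, where $1\le k<\infty$. A linear combination of $r$ axis-parallel prisms, of any sizes and positions, has at most $2^dr$ corners. Define

$$Q=(\nabla\psi)^{\rm Ft},\qquad Q^*(t)=\max_{\|s-t\|\le1/\lambda}|Q(s)|,\qquad \Psi(t)=\frac{Q^*(t)}{\prod_\ell(|t_\ell|+\lambda^{-1})},$$

and put $v=\sigma^2\lambda^d/\Psi^2$. The function $\Psi$ is a version of $|\psi^{\rm Ft}|$ whose zeros have been filled in at resolution $1/\lambda$.

2.3. *Estimation of $\phi$.* Fix a smooth radial function $\kappa:\mathbb R^d\to[0,1]$, equal to 1 for $\|x\|\le1$ and to 0 for $\|x\|\ge2$. Put $\chi(j)=1-\prod_{j'}[1-\kappa\{(j-j')/\lambda\}]$, the product being over corners $j'$.

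Let $M=2\lceil\lambda\rceil+1$, and let $\mathcal G$ be the grid $(2\pi/M)\mathbb Z^d$ modulo $2\pi$. For $g\in\mathcal G$, let $t_g$ maximize $|Q(t)|$ over $\|t-g\|\le1/(3d\lambda)$, and set

$$X_g=(\chi\nabla Y)^{\rm Ft}(t_g)/Q(t_g).$$

The estimator $\hat\phi$ is the real function $u$, supported on $\mathcal R$, that minimizes

$$\sum_{g\in\mathcal G}\big|u^{\rm Ft}(t_g)-X_g\,I\{v(g)\le\alpha(g)^2\}\big|^2.\tag{2.2}$$

It is linear in $Y$, and uses $\lambda$, $\alpha$ and $\sigma$. Observations at pixels where $\phi*\psi$ is known to vanish may be replaced by zero.

## 3. Theoretical properties.

3.1. *Exact order of the minimax error.* Put ${\rm MSSE}(\tilde\phi)=E\|\tilde\phi-\phi\|_2^2$. The $N(j)$ are independent and Normal ${\rm N}(0,\sigma^2)$. We write $a\asymp b$ if $a/b$ lies between two positive constants.

THEOREM 3.1. *Assume (2.1), and that $\mathcal F(\lambda,\alpha/2)$ is nonempty. Then, for every $\sigma>0$ and every test signal with $k$ corners,*

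$$\inf_{\tilde\phi}\sup_{\phi\in\mathcal F(\lambda,\alpha)}{\rm MSSE}(\tilde\phi)\asymp\int_{\mathcal A}\min\Big\{\alpha(t)^2,\frac{\sigma^2\lambda^d}{\Psi(t)^2}\Big\}\,dt,\tag{3.1}$$

*where the infimum is over all estimators and the constants depend only on $d,k,B,p$. The estimator (2.2) attains the upper bound, and does so for any uncorrelated noise with mean zero and variance at most $\sigma^2$.*

3.2. *Convergence rates for a prism.* From now on, as in [10], $\psi$ is the indicator of an $m_1\times\cdots\times m_d$ prism, and

$$C_0^{-1}\le m_\ell/n\le C_0,\qquad\lambda\ge n/C_0,\qquad\alpha(t)=A(1+n\|t\|)^{-p},\qquad p>d/2.\tag{3.2}$$

The constant $A$ is sufficiently large in terms of $d,p,C_0$, and $n$ is sufficiently large. All other constants depend only on $d,p,C_0,A$. Let $R$ be $n^d$ times the left side of (3.1). Define

$$\varepsilon^2=\frac{\sigma^2}{n^d},\quad L=2\vee\frac\lambda n,\quad V=L^d,\quad\eta=\varepsilon^2V,\quad\zeta=\varepsilon^2V^3,\quad\gamma=\frac{2p-d}{2p+2d}.$$

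THEOREM 3.2. *Assume (3.2) and $n^{-2(p+d)}\le\eta\le1$. Then*

$$R\asymp\begin{cases}\eta^\gamma,&p<2d,\\[2pt] \eta^{1/2}\{1+\log\min(V,\eta^{-1})\}^d,&p=2d,\\[2pt] V^{-1}\zeta^\gamma,&p>2d,\ \zeta\le1,\\[2pt] \eta^{1/2}\{1+\log\min(\zeta,\eta^{-1})\}^{d-1},&p>2d,\ \zeta>1.\end{cases}$$

For $\eta>1$ we have $R\asymp1$. Formula (4.7) below covers every $\eta>0$.

REMARK 3.1 (*Comparison with the earlier rate*). With $\lambda$ in pixels, bound (3.7) of [10] is of order $n^{d/2}\eta^{1/2}(\log n)^{d-1}$. Measuring $\lambda$ in units of $n$ pixels, as in the lower bound of [10], removes the factor $n^{d/2}$. We compare with this stronger reading.

If $p>2d$ and $\zeta\le1$, then $R\asymp\eta^{1/2}\zeta^{\gamma-1/2}$ with $\gamma>1/2$, so the gain is a power of $\zeta$. For example, when $d=2$, $\sigma\asymp1$ and $\lambda\asymp n$, the rate $n^{-1}\log n$ becomes $n^{-2(p-1)/(p+2)}$. The lower bound of [10] corresponds to $\zeta\asymp1$, where no logarithm is needed. The factor $(\log n)^{d-1}$ is needed when both $\zeta$ and $\eta^{-1}$ grow like powers of $n$.

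REMARK 3.2 (*Ridge estimators*). Retuning the ridge cannot produce this gain. By formula (3.1) of [10], the MSSE for any deterministic ridge is at least a constant times $\int\min(|\phi^{\rm Ft}|^2,\sigma^2\lambda^d/|\psi^{\rm Ft}|^2)$. If $|\phi^{\rm Ft}|\ge1/2$ within distance $1/n$ of $(2\pi/m_\ell)_\ell$, this is at least a constant times $n^{-d}\eta^{1/2}$.

REMARK 3.3 (*Function class*). Definition (3.3) of [10] allows $|\phi^{\rm Ft}(t)|$ to be of order $n^{-d}$ when $\|t\|$ is bounded away from zero. This amounts to adding $An^{-d}\{1+n(c-\|t\|)_+\}^{-p}$ to $\alpha$, for some $c>0$. The sum satisfies (2.1), so Theorem 3.1 covers that class too. The extra term in $R$ is $O(n^{-d})$, which is negligible if $\sigma$ is bounded away from zero.

3.3. *Nonnegative blur functions.* The class in [10] permits negative values, although optical blur has none. Define $R^+$ as we defined $R$, but with $\phi$ restricted to be nonnegative. Put $\gamma_0=\min(\gamma,\frac12)$ and $U=\varepsilon^{-2\gamma_0/(1+\gamma_0)}$, so that $U=\varepsilon^{-2/3}$ when $p\ge2d$.

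THEOREM 3.3. *Assume (3.2) and $n^{-(p+d)}\le\varepsilon\le1$.*

(a) *For every $p>d/2$,*

$$c\min\{R,(U\log\lambda)^{-1}\}\le R^+\le C\min\{R,U^{-1}(\log\lambda)^d\}.$$

(b) *If $p>2d$, then $R^+\ge c\min(R,\varepsilon^{2/3})$. If $p>4d$ and $\log V\le\varepsilon^{-1/3}$, then*

$$R^+\asymp\min(R,\varepsilon^{2/3}).\tag{3.3}$$

(c) *If $d\ge2$ and $2d<p<7d/2$, then $R^+/\varepsilon^{2/3}\to\infty$ whenever $\varepsilon\to0$ and $\zeta\to\infty$.*

REMARK 3.4 (*Effect of nonnegativity*). For $p>2d$ and $\zeta\le1$ we have $R^+\asymp R$. For $p>4d$ and $\zeta>1$, $R^+$ stays at order $(\sigma^2/n^d)^{1/3}$ up to exponentially large radii, including radii for which signed blur functions cannot be estimated consistently. By (c), the condition $p>4d$ cannot be relaxed below $7d/2$ when $d\ge2$. We have not determined the logarithmic factors in $R^+$ for $p\le4d$ and large radii.

## 4. Proofs.

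The letters $c,C$ denote positive constants that may change from line to line. For $r\ge\frac12$, let $w_r(j)$ be $\kappa(j/r)$ normalized to have sum 1. Then $w_r\ge cr^{-d}$ on $\|j\|\le r$. Summation by parts gives, for each $K$,

$$|w_r^{\rm Ft}(t)|\le C_K(1+r\|t\|)^{-K}.\tag{4.1}$$

4.1. *Proof of Theorem* 3.1. We use Turán's lemma (see Nazarov [13]). It states that if $f(x)=\sum_{r=1}^kc_re^{i\xi_rx}$ with real $\xi_r$, and $J\subseteq I$ are intervals, then $\sup_I|f|\le(C|I|/|J|)^{k-1}\sup_J|f|$, with $C$ absolute. Applied to $Q$ along lines, it gives

$$Q^*(s)\le C(1+\lambda\|s-t\|)^{k-1}Q^*(t),\qquad|Q(t_g)|\ge cQ^*(g)>0.\tag{4.2}$$

Hence the even function $\mu=\min(\alpha^2,v)$ changes by at most a constant factor over distances $O(1/\lambda)$.

*Upper bound.* We follow the perturbation argument of Duffin and Eachus [5]. If $u$ is supported on $\mathcal R$, the root mean square of $u^{\rm Ft}(g)$ over $\mathcal G$ is $\|u\|_2$. In $u^{\rm Ft}(t_g)$, expand $\exp\{i(t_g-g)^{\rm T}j\}$ as a power series. The term with multi-index $b$ has root mean square at most $(3d)^{-|b|}\|u\|_2/b!$. These bounds sum, over $b\ne0$, to $(e^{1/3}-1)\|u\|_2\le\frac12\|u\|_2$. Therefore

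$$\|u\|_2^2\le4M^{-d}\sum_g|u^{\rm Ft}(t_g)|^2.\tag{4.3}$$

Since $\chi=1$ on the support of $\phi*\nabla\psi$, we have $EX_g=\phi^{\rm Ft}(t_g)$. The function $\chi$ is supported on $O(\lambda^d)$ pixels, and its mixed differences of order $r$ are $O(\lambda^{-r})$. By summation by parts, $(\chi\nabla N)^{\rm Ft}(t)$ is a combination of $O(\lambda^d)$ noise variables with coefficients at most $C\prod_\ell(|t_\ell|+\lambda^{-1})$. So ${\rm var}(X_g)\le Cv(g)$, by (4.2).

Least squares is an orthogonal projection. Thus (4.3) gives

$${\rm MSSE}(\hat\phi)\le4M^{-d}\sum_gE\big|X_gI\{v(g)\le\alpha(g)^2\}-\phi^{\rm Ft}(t_g)\big|^2\le CM^{-d}\sum_g\mu(g)\le C\int\mu.$$

*Lower bound.* We embed a hyperrectangle (compare [4, 12]) and apply Assouad's method [1]. Call $\mathcal H\subset\mathcal A$ *admissible* if its points satisfy $\min_\ell|t_\ell|\ge1/\lambda$, and distinct points satisfy $\|t\pm t'\|\ge H/\lambda$. Here $H$ is a large constant.

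LEMMA 4.1. *For admissible $\mathcal H$ there are real functions $f_t$, $t\in\mathcal H$, supported on $\mathcal R$, with sum zero and $|f_t|\le C\lambda^{-d}$, such that*

$$\Big\|\sum_tb_tf_t\Big\|_2^2\asymp\lambda^{-d}\sum_tb_t^2\quad\text{for all real }b_t.\tag{4.4}$$

*Moreover, for a constant $c_0>0$ and all $0\le a_t\le c_0\mu(t)^{1/2}$,*

$$\sum_ta_t|f_t^{\rm Ft}|\le\alpha/2,\qquad a_t\|f_t*\psi\|_2\le\sigma.\tag{4.5}$$

PROOF. Fix $K>p+k+2d$ and $w=w_{\lambda/4}$. Put $h_t(j)=\nabla\{w(j)e^{-it^{\rm T}j}\}/D(t)$. This function has sum zero and is supported on $\mathcal R$. Since $|D(t)|\asymp\prod_\ell(|t_\ell|+\lambda^{-1})$,

$$|h_t^{\rm Ft}(s)|=|w^{\rm Ft}(s-t)D(s)/D(t)|\le C(1+\lambda\|s-t\|)^{d-K}.$$

Hence $|h_t|$ and $\|h_t\|_2^2$ are $O(\lambda^{-d})$. Also $h_t^{\rm Ft}(t)=1$, so $\|h_t\|_2^2\ge c\lambda^{-d}$ by the Cauchy–Schwarz inequality.

Let $f_t$ be the real or imaginary part of $h_t$, whichever has the larger norm. Parseval's identity gives

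$$|\langle f_t,f_{t'}\rangle|\le C\lambda^{-d}\sum_\pm(1+\lambda\|t\pm t'\|)^{d-K}.$$

The off-diagonal row sums of the Gram matrix are therefore $O(H^{d-K}\lambda^{-d})$. This proves (4.4) for large $H$.

By (2.1),

$$\sum_ta_t|f_t^{\rm Ft}(s)|\le Cc_0\alpha(s)\sum_{t,\pm}(1+\lambda\|s\pm t\|)^{p+d-K}\le Cc_0\alpha(s).$$

By (4.2),

$$\|f_t*\psi\|_2^2\le|D(t)|^{-2}\int|w^{\rm Ft}(s-t)Q(s)|^2ds\le C\lambda^{-d}\Psi(t)^2=C\sigma^2/v(t).$$

Taking $c_0$ small gives (4.5). □

For any $\phi_0$, put $\phi_\theta=\phi_0+\sum_t\theta_ta_tf_t$, with independent uniform signs $\theta_t$. Project an estimator $\tilde\phi$ onto the functions $\phi_0+\sum_t\tilde a_tf_t$. By (4.4), its loss is at least $c\lambda^{-d}\sum_ta_t^2I({\rm sign}\,\tilde a_t\ne\theta_t)$. Changing one sign moves the mean of $Y$ by at most $2\sigma$. So each sign is misidentified with probability at least $P\{{\rm N}(0,1)>1\}$, and the Bayes risk is at least $c\lambda^{-d}\sum_ta_t^2$.

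Projecting $\tilde\phi$ onto the convex hull of the $\phi_\theta$ does not increase its loss, and bounds that loss by $C\lambda^{-d}\sum_ta_t^2$. Hence there is a constant $\delta_0>0$ such that, for every set $\Theta$ of sign vectors with probability at least $1-\delta_0$,

$$\inf_{\tilde\phi}\max_{\theta\in\Theta}E_\theta\|\tilde\phi-\phi_\theta\|_2^2\ge c\lambda^{-d}\sum_ta_t^2.\tag{4.6}$$

Now take $\phi_0\in\mathcal F(\lambda,\alpha/2)$, $a_t=c_0\mu(t)^{1/2}$ and $\mathcal H$ maximal. Every $\phi_\theta$ lies in $\mathcal F(\lambda,\alpha)$. Every frequency is within $(H+\sqrt d)/\lambda$ of $\mathcal H\cup(-\mathcal H)$, so $\lambda^{-d}\sum_t\mu(t)\ge c\int\mu$. This proves the theorem. □

4.2. *Proof of Theorem* 3.2. Theorem 3.1 applies, because (2.1) holds and $w_{\lambda/2}\in\mathcal F(\lambda,\alpha/2)$ by (4.1). Here $|Q(t)|=\prod_\ell2|\sin(m_\ell t_\ell/2)|$, so

$$Q^*(t)\asymp\prod_\ell\{|\sin(m_\ell t_\ell/2)|+L^{-1}\}.$$

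For the lower estimate, move each coordinate by at most $1/(\lambda\sqrt d)$ away from the nearest zero. Rescaling (3.1), we obtain

$$R\asymp\int_{n\mathcal A}\min\bigg[(1+\|t\|)^{-2p},\ \eta\prod_\ell\bigg\{\frac{|t_\ell|+L^{-1}}{|\sin(m_\ell t_\ell/2n)|+L^{-1}}\bigg\}^2\bigg]dt.$$

Let $T$ range over $1,2,4,\dots$. For an upper bound, cover the shell $T\le1+\|t\|<2T$ by $O(T^d)$ period cells of the denominator. For a lower bound, use the disjoint cubes $[T/2,T)^d$, which contain at least $cT^d$ cells when $T$ exceeds a constant. This yields

$$R\asymp\sum_{T\le n}T^{d-2p}F(\eta^{1/2}T^{p+d}),\qquad F(x)=\int_{[1/L,1]^d}\min\Big(1,\frac{x^2}{s_1^2\cdots s_d^2}\Big)ds.\tag{4.7}$$

Consecutive terms of the sum are comparable, so the boundedly many terms at its ends do not matter.

Substitute $s_\ell=e^{-z_\ell}$. The image of Lebesgue measure on $[0,\log L]^d$ under $z=\sum z_\ell$ has density of order $\min(z,\log V-z)^{d-1}$. Therefore $F(e^{-y})\asymp e^{-y}G(y)$, where

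$$G(y)=\int_0^{\log V}e^{-|y-z|}\min(z,\log V-z)^{d-1}dz\asymp\begin{cases}e^y,&y<0,\\ \{1+\min(y,\log V-y)\}^{d-1},&0\le y\le\log V,\\ Ve^{-y},&y>\log V.\end{cases}$$

Put $y_1=\frac12\log\eta^{-1}$ and $\beta=2\gamma-1=(p-2d)/(p+d)\in(-1,1)$. Then (4.7) reads $R\asymp\eta^\gamma\sum_ye^{\beta y}G(y)$, where $y=y_1-(p+d)\log T$. This arithmetic progression covers $[0,y_1]$ to within one step. Its terms decay geometrically below 0 and above $\log V$. With $y_*=\min(y_1,\log V)$, the sum is therefore of order

$$1,\qquad(1+y_*)^d,\qquad e^{\beta y_*}\{1+\min(y_*,\log V-y_*)\}^{d-1}$$

for $\beta<0$, $\beta=0$ and $\beta>0$, respectively. Since $\log V-y_1=\frac12\log\zeta$, the theorem follows. □

4.3. *Proof of Theorem* 3.3: *lower bounds.* Put $\lambda'=\frac12\min(\lambda,nU^{1/d})$, and use primes for quantities computed at this radius. Then $V'\asymp\min(V,U)$. If $\lambda'=\lambda/2$, then $R'\asymp R$ by (3.1) and (4.2). Otherwise $\eta'\asymp U^{-1/\gamma_0}$, and $\zeta'\asymp1$ when $p>2d$, so $R'\ge c/U$ by Theorem 3.2. In both cases $R'\ge c\min(R,1/U)$.

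Apply Lemma 4.1 at radius $\lambda'$, with $\phi_0=w_{\lambda'}$. Each $\phi_\theta$ is in $\mathcal F(\lambda,\alpha)$, and $\phi_0\ge c(\lambda')^{-d}$ on the supports of the $f_t$.

*Part* (a). Take $\mathcal H$ maximal. Scale the $a_t$ so that $\sum a_t^2=\min\{c_0^2\sum\mu'(t),\,c_1/\log\lambda\}$. By Hoeffding's inequality, $\phi_\theta$ takes a negative value with probability at most $C\lambda^d\exp(-c/\sum a_t^2)$. This is below $\delta_0$ when $c_1$ is small. Thus (4.6) gives $R^+\ge c\min\{R',(V'\log\lambda)^{-1}\}$, as required.

*Part* (b). As in [9, 10], we place the perturbations at zeros of $\psi^{\rm Ft}$. Note that $n^{-2(p+d)}\le\zeta'\le C$. Let $T=\lceil c_1(\zeta')^{-1/(2p+2d)}\rceil$, and let $\mathcal H$ consist of the points $(2\pi H_1b_\ell/m_\ell)_\ell$ with integers $T\le b_\ell<2T$. This set is admissible if we choose first a large integer $H_1$ and then a small $c_1$.

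On $\mathcal H$ we have $v'\ge c\zeta'T^{2d}$, so $\mu'\ge cT^{-2p}$. Take $a_t=c_2T^{-p}$ with $c_2$ small. Then $\sum a_t\le c_2$, so every $\phi_\theta$ is nonnegative. By (4.6), $R^+\ge cT^{d-2p}/V'\asymp R'$.

*Part* (c). Fix a large integer $T$; the constants below do not depend on it. Put

$$J=\lfloor T^{p-d/2}(\log T)^{-1/2}\rfloor,\qquad W=(\varepsilon T^{p+d})^{-2/3}.$$

For $1\le q\le J$, define radii $(r_1,\dots,r_d)=nW^{1/d}(2^q,2^{-q},1,\dots,1)$. We have $n\to\infty$, $W\to\infty$ and $W/V\to0$. So each $r_\ell/n\to\infty$, and the $J$ boxes with half-sides $2r_\ell$ eventually fit disjointly in $\mathcal R$.

In coordinates centered at the $q$th box, let $\phi_0$ be $\kappa(j_1/r_1,\dots,j_d/r_d)$ normalized to have mass $1/J$. As at (4.1), $\phi_0\in\mathcal F(\lambda,\alpha/2)$. Let $\omega\ne0$ be smooth, odd and supported on $[-d^{-1/2},d^{-1/2}]$. For integers $T\le b_\ell<2T$, define

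$$f_{qb}(j)=\prod_\ell r_\ell^{-1}\omega(j_\ell/r_\ell)\cos(2\pi b_\ell j_\ell/m_\ell).$$

These functions have sum zero. Give each the amplitude $a=c_2T^{-p}$, with $c_2$ small.

The transform of $r^{-1}\omega(j/r)$ is at most $C\min\{r|s|,(r|s|)^{-K}\}$. Hence the $f_{qb}$ are asymptotically orthogonal, and (4.4) eventually holds with $n^dW$ in place of $\lambda^d$. The same bound, summed over the geometric sequence of values of $r_1$, is at most $C(1+n|s|)^{-K}$. So the first inequality in (4.5) follows as in Lemma 4.1.

Each cosine sums to zero over $m_\ell$ consecutive pixels, and has partial sums $O(n/T)$. Summation by parts gives $|f_{qb}*\psi|\le CW^{-2}T^{-d}$. Therefore $\|f_{qb}*\psi\|_2^2\le Cn^dW^{-3}T^{-2d}=C\sigma^2T^{2p}$, which gives the second inequality in (4.5).

The $J$ polynomials $\sum_b\theta_{qb}\prod_\ell\cos(b_\ell x_\ell)$ have gradients $O(T^{d+1})$. By Hoeffding's inequality on a grid of mesh $T^{-d-1}$, they are all bounded by $C(T^d\log T)^{1/2}$ with probability at least $1-\delta_0$. On that event $\phi_\theta\ge0$, by the choice of $J$. The argument for (4.6) now gives, eventually,

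$$R^+\ge cJT^{d-2p}/W\ge c\,\varepsilon^{2/3}T^{(7d-2p)/6}(\log T)^{-1/2}.$$

Since $T$ is arbitrary, (c) follows.

4.4. *Proof of Theorem* 3.3: *upper bounds.* Clearly $R^+\le R$. Translate the prism to $\mathcal C=\prod_\ell\{0,\dots,m_\ell-1\}$, and set $Y=0$ outside $\mathcal R+\mathcal C$.

*Part* (a). Every rate in Theorem 3.2 is at most $C\eta^{\gamma_0}\log^d(e/\eta)$, uniformly in the radius. Let the radius tend to infinity in (3.1), with $\eta$ held at the value $U^{-1/\gamma_0}=\varepsilon^2U$. Fatou's lemma gives

$$n^d\int\min(\alpha^2,\sigma^2n^dU/|\psi^{\rm Ft}|^2)\le CU^{-1}(\log n)^d.$$

Let $\tilde\phi^{\rm Ft}=Y^{\rm Ft}/\psi^{\rm Ft}$ where the second entry of this minimum is the smaller, and $\tilde\phi^{\rm Ft}=0$ elsewhere. Then $n^d\|E\tilde\phi-\phi\|_2^2\le CU^{-1}(\log n)^d$. The field $Z=\tilde\phi-E\tilde\phi$ satisfies ${\rm var}\{n^dZ(j)\}\le CU^{-2}(\log n)^d$.

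As in [7], project $\tilde\phi$ onto the probability vectors on $\mathcal R$. The resulting error $h$ satisfies $\|h\|_1\le2$ and $\|h\|_2^2\le\langle h,\tilde\phi-\phi\rangle$. Therefore

$$\|h\|_2^2\le4\max_{\mathcal R}|Z|+\|E\tilde\phi-\phi\|_2^2.$$

The Gaussian maximal inequality gives $n^dE\max_{\mathcal R}|Z|\le CU^{-1}(\log\lambda)^{(d+1)/2}$, which proves (a).

*Part* (b). Assume $p>4d$ and $\log V\le\varepsilon^{-1/3}$. We must show that $R^+\le C/U$.

For $b\in\{0,1,\dots\}^d$, put $W_b=2^{b_1+\cdots+b_d}$. Let $S_b$ be convolution on $\mathbb Z^d$ with $\prod_\ell2^{-b_\ell}(1+2^{-b_\ell}|y_\ell|)^{-2}$. The next lemma is a discrete form of an embedding used in hyperbolic cross approximation [6]. Its proof uses Hedberg's argument [11].

LEMMA 4.2. *If $1<q<r<\infty$, then $\sum_bW_b^{r/q-1}\|S_bu\|_r^r\le C\|u\|_q^r$.*

PROOF. Let $d=1$ and $\|u\|_q=1$, and let $u^*$ be the Hardy–Littlewood maximal function of $u$. Then $|S_bu|\le C\min(u^*,2^{-b/q})$. Splitting the sum at $2^b=(u^*)^{-q}$ gives $\sum_b2^{b(r/q-1)}|S_bu|^r\le C(u^*)^q$. The maximal theorem, $\|u^*\|_q\le C\|u\|_q$, completes this case. For general $d$, apply it one coordinate at a time, interchanging the $\ell_q$ and $\ell_r$ norms by Minkowski's inequality. □

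*Step* 1: *Frequency decomposition.* Write each pixel as $x+my$, where $x\in\mathcal C$, $y\in\mathbb Z^d$ and $my=(m_\ell y_\ell)_\ell$. Let $T$ range over the powers of two from 1 up to $U^{1/(2p-d)}$, and call the largest $T_*$. Then $T_*\le n$ and $T_*^d\le\varepsilon^{-2/21}$.

Let $P_1$ have Fourier multiplier $\kappa(nt)$. For $T>1$, let $P_T$ have multiplier $\kappa(nt/T)-\kappa(2nt/T)$. The kernel of $P_T$ is at most $C(T/n)^d(1+T\|j\|/n)^{-2d}$. If $|h^{\rm Ft}|\le2\alpha$, then

$$n^d\|h\|_2^2\le Cn^d\sum_T\|P_Th\|_2^2+C/U.\tag{4.8}$$

Let $\kappa_1(s)=\kappa(s,0,\dots,0)$. On $[-\pi,\pi]$ put $\varpi_0=1-\kappa_1$ and $\varpi_r(s)=\kappa_1(2^{r-1}s)-\kappa_1(2^rs)$ for $r\ge1$, and extend these periodically. Let $\Delta_b$ be convolution in $y$ with multiplier $\prod_\ell\varpi_{b_\ell}(s_\ell)$. Then

$$|\Delta_bu|\le CS_b|u|,\qquad\|u\|_2^2\le C\sum_b\|\Delta_bu\|_2^2.$$

On functions of the pixel $x+my$, the multiplier of $\Delta_b$ is $\prod_\ell\varpi_{b_\ell}(m_\ell t_\ell)$. That of $\Delta_bP_T$ is supported on a set of measure at most $C(T/n)^d/W_b$. On this set, $\alpha\le CT^{-p}$ and $|\psi^{\rm Ft}|\ge c(n/T)^d/W_b$.

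Multiply $Y^{\rm Ft}/\psi^{\rm Ft}$ by the multiplier of $\Delta_bP_T$ and invert. This gives an unbiased Gaussian estimator $X_{Tb}$ of $\Delta_bP_T\phi$. At every pixel, for $h$ as in (4.8),

$${\rm var}(n^dX_{Tb})\le C\varepsilon^2T^{3d}W_b,\qquad n^d|\Delta_bP_Th|\le CT^{d-p}/W_b.\tag{4.9}$$

*Step* 2: *The estimator.* We first locate the mass of $\phi$. Put

$$\bar Y(y)=(\#\mathcal C)^{-1}\sum_{j\in my+\mathcal C+\mathcal C}Y(j),\qquad\rho_\phi=E_\phi\bar Y.$$

For nonnegative $\phi$, $\rho_\phi(y)$ is at least the mass of $\phi$ on $my+\mathcal C$, and $\|\rho_\phi\|_1\le2^d$. Only $O(V)$ of the $\bar Y(y)$ are nonzero, and their variances are $O(\varepsilon^2)$.

Let $\tau$ be a large constant times $\varepsilon^{5/6}$. The event $\Omega=\{\max|\bar Y-\rho_\phi|\le\tau\}$ then has probability at least $1-C\varepsilon$. Put $\hat\rho=(\bar Y-\tau)_+$ and $g=\min(1,US_0\hat\rho)$. On $\Omega$ we have $\hat\rho\le\rho_\phi\le\hat\rho+2\tau$.

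Fix an integer $\nu\ge(3p+d+1)/(p-4d)$, so that $\nu>3$. Put $\vartheta=1/(6\nu+1)$ and $z_b=W_b/U$, and write $\sum^*$ for $U^{-1}\sum_{b,y}$. For an array $F=(F_{Tb})$ of functions, define

$$J_{Tx}(F)=\sum\nolimits^*z_b^{1/2}\{S_bg(y)\}^2\bigg\{\frac{n^{2d}F_{Tb}(x+my)^2}{\varepsilon^2T^{3d}W_b}\bigg\}^\nu,\qquad J(F)=\sum_T\frac{T^{-\vartheta}}{\#\mathcal C}\sum_{x\in\mathcal C}J_{Tx}(F).$$

Let $\check\phi$ minimize $J\{(X_{Tb}-\Delta_bP_Tf)\}$ over nonnegative $f\in\mathcal F(\lambda,\alpha)$ with $\rho_f\le\hat\rho+2\tau$. This set is compact and the criterion is lower semicontinuous. If the set is empty, take $\check\phi=w_{\lambda/2}$. Put $h=\check\phi-\phi$ and $F^h=(\Delta_bP_Th)$.

On $\Omega$ the true $\phi$ is feasible, so $J(F^h)\le4^\nu J\{(X_{Tb}-\Delta_bP_T\phi)\}$. Also, on $\Omega$, $g$ is bounded by the deterministic function $g_\phi=\min(1,US_0\rho_\phi)$. Lemma 4.2, with $q=4/3$ and $r=2$, gives

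$$\sum\nolimits^*z_b^{1/2}(S_bg_\phi)^2\le CU^{-3/2}\|g_\phi\|_1^{3/2}\le C.$$

Together with the variance bound in (4.9), this shows that

$$E\{J(F^h)I(\Omega)\}\le C.\tag{4.10}$$

*Step* 3: *Pointwise bounds on the error.* Work on $\Omega$, and fix $T$ and $x$. Put

$$u(y)=n^dP_Th(x+my),\qquad\mathcal E=U\|u\|_2^2,\qquad G_b(y)=U|\Delta_bu(y)|.$$

By finite Fourier inversion, the sum of $f\in\mathcal F(\lambda,\alpha)$ over any coset $x'+m\mathbb Z^d$ is at most $(\#\mathcal C)^{-1}\sum_t\alpha(t)\le Cn^{-d}$. Here each $t_\ell$ ranges over the multiples of $2\pi/m_\ell$ modulo $2\pi$. Both $\phi$ and $\check\phi$ are nonnegative, and the kernel of $P_T$ has bounded $\ell_1$ norm. Hence $\|u\|_1\le C$.

The pointwise bound on that kernel gives

$$|u|\le CT^dS_0(\rho_\phi+\rho_{\check\phi})\le CT^d(S_0\hat\rho+\tau).$$

Treating the cases $g<1$ and $g=1$ separately, we get $U|u|\le CT^d(g+U\tau)+gU|u|$. Now apply $S_b$. The Cauchy–Schwarz inequality gives $S_b(gU|u|)\le(\mathcal E\,S_bg/z_b)^{1/2}$. Also $S_bg\le\|g\|_1/W_b\le C/z_b$. Consequently

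$$G_b\le C_1T^dU\tau+C_1T^d\{(1+\mathcal E)S_bg/z_b\}^{1/2},\qquad z_bG_b\le CT^{d-p},\tag{4.11}$$

where the second bound comes from (4.9).

*Step* 4: *Summation.* Call $(b,y)$ *small* if $G_b(y)\le2C_1T^dU\tau$, and *large* otherwise. Since $\|\Delta_bu\|_1\le C$,

$$\sum\nolimits^*_{\rm small}G_b^2\le CU\sum_b\min(T^d\tau,W_b^{-1})\le CU(T^d\tau)^{28/31}.\tag{4.12}$$

For large pairs, (4.11) gives $z_b^2G_b^4\le CT^{4d}(1+\mathcal E)^2(S_bg)^2$. We use the identity

$$z_b^{-1/2}G_b^{3\nu+1}=z_b^{1/2}\,(z_b^2G_b^4)\,(G_b^2/z_b)^\nu\,(z_bG_b)^{\nu-3}.$$

Because $\varepsilon^2=U^{-3}$, the ratio in the definition of $J_{Tx}(F^h)$ equals $G_b^2/(T^{3d}z_b)$. Therefore

$$\sum\nolimits^*_{\rm large}z_b^{-1/2}G_b^{3\nu+1}\le CT^{\nu(4d-p)+3p+d}(1+\mathcal E)^2J_{Tx}(F^h)\le CT^{-1}(1+\mathcal E)^2J_{Tx}(F^h).\tag{4.13}$$

Next put $\delta=1/(12\nu)$, $r=(9\nu+1)/(6\nu)$ and $q=r/(1+\delta)\in(1,2)$. Lemma 4.2, and the inequality $\|u\|_q\le\|u\|_1^{2/q-1}\|u\|_2^{2-2/q}$, give

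$$\sum\nolimits^*z_b^\delta G_b^r\le CU^{r-1-\delta}\|u\|_q^r\le C\mathcal E^{r-1-\delta}.\tag{4.14}$$

The exponents satisfy

$$(1-\vartheta)r+\vartheta(3\nu+1)=2,\qquad(1-\vartheta)\delta=\vartheta/2,\qquad(1-\vartheta)(r-1-\delta)=\tfrac12.$$

Apply Hölder's inequality to (4.13) and (4.14), and add (4.12). Since $\mathcal E\le C\sum^*G_b^2$, we obtain

$$\mathcal E\le CU(T^d\tau)^{28/31}+CT^{-\vartheta}(1+\mathcal E)^{1/2+2\vartheta}J_{Tx}(F^h)^\vartheta.$$

As $\frac12+3\vartheta<1$ and $\mathcal E<\infty$, Young's inequality yields

$$\mathcal E\le CU(T^d\tau)^{28/31}+CT^{-\vartheta}\{1+J_{Tx}(F^h)\}.$$

Average over $x$ and sum over $T$. The first terms have bounded sum, because $T_*^d\tau\le C\varepsilon^{31/42}$ and $U=\varepsilon^{-2/3}$. By (4.8),

$$Un^d\|h\|_2^2\le C\{1+J(F^h)\}\qquad\text{on }\Omega.$$

Off $\Omega$ we have $n^d\|h\|_2^2\le Cn^d\int\alpha^2\le C$. Hence (4.10) gives $n^dE\|h\|_2^2\le C(U^{-1}+\varepsilon)\le C\varepsilon^{2/3}$, which completes the proof. □
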